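\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\fd}[2]{\frac{\delta #1}{\delta #2}}
\begin{document}

\title{An elementary proof of the finiteness of Yang-Mills-Chern-Simons
theory in $D=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang-Mills-Chern-Simons theory on a curved three-dimensional space has
vanishing $\beta$-functions and anomalous dimensions, and an anomaly-free
trace identity, at every order of perturbation theory. We derive this theorem
of Del Cima, Franco, Helay\"el-Neto and Piguet from power counting and the
quantum action principle. In three dimensions the finite part of a one-loop
integral contains no scale and is invariant under shifts of the loop
momentum, so it respects the Ward identities. Beyond one loop only a gluon
mass term has to be adjusted. The proof uses neither BRS cohomology nor an
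invariant regularization, and no graph is evaluated.
\end{abstract}
\maketitle

Yang-Mills-Chern-Simons (YMCS) theory~\cite{djt,pr} is superrenormalizable,
and in flat space its remaining divergences were shown to cancel by a
two-loop computation in dimensional regularization~\cite{gmr}. Del Cima,
Franco, Helay\"el-Neto and Piguet~\cite{source,cfhp1} then proved finiteness
in curved space, together with a local trace identity. Their argument rests
on the classification of gauge and gravitational anomalies by local BRS
cohomology (reviewed in~\cite{bbh}), and on a recursive construction of the
insertion that breaks scale invariance~\cite{cfhp2}. The related arguments
of~\cite{lemes,barnich} and the recent extension to an interpolating
gauge~\cite{azevedo} are cohomological as well.

This letter proves the theorem of~\cite{source} without these ingredients. We
write the one-loop term in a form that has all the required symmetries. At
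higher orders power counting leaves so few local terms that they can be
handled by inspection. Diffeomorphism invariance, an input
in~\cite{source}, becomes a consequence.

The closest earlier argument is that of Ruiz Ruiz and van
Nieuwenhuizen~\cite{rvn} for the supersymmetric model in flat space. They
combine the absence of one-loop poles in odd dimensions~\cite{speer} with the
absence of invariant divergences at higher orders, and we borrow this
division into two steps. They need, however, a BRS-invariant continuation of
the Levi-Civita tensor and of the propagator away from $D=3$. We stay in
$D=3$ and use Hadamard's finite part, at one loop only. The property we need
is the one behind the canonical trace of Kontsevich and
Vishik~\cite{kv,paycha}, and it is proved below. The observation that there
is no invariant density of low dimension is taken from~\cite{source}, and is
also proved below.

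The setting is that of~\cite{source,cfhp1}. Space is ${\mathbb R}^3$ with a
dreibein $e^m_\mu$ of determinant $e$ and metric
$g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$. Everything is expanded in the rapidly
decreasing external field $h$. The theorem concerns the ultraviolet: as in
those papers (see footnote 5 of~\cite{cfhp1}), infrared convergence of the
vertex functions and their insertions at nonexceptional momenta is taken for
granted. For flat space see~\cite{pr}. Vacuum terms, which depend on $h$ alone
and have no bearing on $\beta$-functions or anomalous dimensions, are omitted
from all functionals, as they tacitly are in~\cite{source}. The gauge group
is compact. Its Abelian factors are free and produce only vacuum graphs, so
we may take it semisimple.

In the Landau gauge the action is
\begin{align}
\Sigma=\int d^3x\,\Big\{&-\frac e4F^a_{\mu\nu}F^{a\mu\nu}
-eg^{\mu\nu}\partial_\mu b_aA^a_\nu\nonumber\\
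&+im\varepsilon^{\mu\nu\rho}\Big(A^a_\mu\partial_\nu A^a_\rho
+\frac g3f_{abc}A^a_\mu A^b_\nu A^c_\rho\Big)\nonumber\\
&+\hat A^{*\mu}_a\,sA^a_\mu+c^*_a\,sc^a\Big\},\label{action}
\end{align}
where $m\ne0$ and the factor $i$ is due to the Euclidean signature. The
antifields $A^*$ and $c^*$ are densities,
$\hat A^{*\mu}_a=A^{*\mu}_a+eg^{\mu\nu}\partial_\nu\bar c_a$, and the quantum
fields $\phi=(A,b,c,\bar c)$ have the BRS variations
\begin{gather}
sA^a_\mu=-\partial_\mu c^a-gf_{abc}A^b_\mu c^c,\nonumber\\
sc^a=\tfrac g2f_{abc}c^bc^c,\qquad s\bar c^a=b^a,\qquad sb^a=0.
\end{gather}

The vertex functional $\Gamma=\Sigma+\hbar\Gamma_1+\cdots$ has to inherit the
following identities from $\Sigma$. The first is the Slavnov-Taylor (ST)
identity
\begin{equation}
{\cal S}(\Gamma)\equiv\int d^3x\Big(\sum_{\phi=A,c}\fd\Gamma{\phi^*}
\fd\Gamma\phi+b\fd\Gamma{\bar c}\Big)=0.\label{ST}
\end{equation}
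The linearization of ${\cal S}$ at $\Gamma$ is the operator
\[
{\cal B}_\Gamma=\int d^3x\Big[\sum_{\phi=A,c}\Big(\fd\Gamma{\phi^*}\fd{}\phi
+\fd\Gamma\phi\fd{}{\phi^*}\Big)+b\fd{}{\bar c}\Big].
\]
Next come the gauge condition, the ghost equation and the antighost
equation~\cite{bps}:
\begin{align}
\fd\Gamma{b_a}&=\partial_\mu(eg^{\mu\nu}A^a_\nu),\nonumber\\
{\cal G}^a\Gamma&\equiv\fd\Gamma{\bar c_a}
+\partial_\mu\Big(eg^{\mu\nu}\fd\Gamma{A^{*\nu}_a}\Big)=0,\label{linear}\\
\bar{\cal G}^a\Gamma&\equiv\int d^3x\Big(\fd\Gamma{c^a}
+gf_{abc}\bar c_b\fd\Gamma{b_c}\Big)=\Delta^a_{\rm cl},\nonumber
\end{align}
with $\Delta^a_{\rm cl}=gf_{abc}\int d^3x\,(A^{*\mu}_bA^c_\mu-c^*_bc^c)$. Call
a functional \emph{reduced} if $\delta/\delta b$, ${\cal G}$ and
$\bar{\cal G}$ annihilate it. This means that it depends only on
$h,A,c,\hat A^*,c^*$ and is unchanged by constant shifts of $c$. Thus
(\ref{linear}) says that $\Gamma-\Sigma$ is reduced.

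Finally, $\Gamma$ must be invariant under rigid gauge transformations, local
Lorentz transformations and diffeomorphisms. The last condition is
\begin{equation}
w_\mu(x)\Gamma=0,\label{diff}
\end{equation}
where $\int d^3x\,\xi^\mu w_\mu$ varies every field, the dreibein included, by
its Lie derivative ${\cal L}_\xi$.

Local changes of scale are generated by
\begin{equation}
w(x)=e^m_\mu\fd{}{e^m_\mu}-\sum_\Phi d_W(\Phi)\,\Phi\fd{}\Phi ,
\end{equation}
where $\Phi$ runs over the fields of Table~\ref{tab}. The first term, applied
to $\Gamma$, defines the trace $e\,\Theta^{\ \mu}_\mu\cdot\Gamma$ of the
energy-momentum tensor. The classical breaking $\Lambda=w\Sigma$ is soft: up
to a total derivative it is $m\partial_m+\frac12g\partial_g$ applied to the
Lagrangian. Following~\cite{source}, we require of a quantum extension
$\Lambda\cdot\Gamma$ that it obey the same power counting as $w\Gamma$ and
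have the same images under ${\cal B}_\Gamma$, $\delta/\delta b$, ${\cal G}$
and $\bar{\cal G}$. We call such an extension \emph{admissible}.

The statement to be proved is the following. \emph{To all orders in $\hbar$
there is a vertex functional with rigid and local Lorentz invariance that
obeys (\ref{ST}), (\ref{linear}) and (\ref{diff}). Its $\beta$-functions
$\beta_g$, $\beta_m$ and all its anomalous dimensions vanish. An admissible
$\Lambda\cdot\Gamma$ exists, and every admissible $\Lambda\cdot\Gamma$
satisfies the trace identity and the Callan-Symanzik equation}
\begin{gather}
e\,\Theta^{\ \mu}_\mu\cdot\Gamma=\sum_\Phi d_W(\Phi)\,\Phi\fd\Gamma\Phi
+\Lambda\cdot\Gamma,\label{trace}\\
\big(m\partial_m+\tfrac12g\partial_g\big)\Gamma
=\int d^3x\,\Lambda\cdot\Gamma.\label{CS}
\end{gather}

We begin with power counting. By the \emph{dimension} $[\Phi]$ of a field in
Table~\ref{tab} we mean the mass dimension of $g\Phi$. A derivative counts 1,
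while $h$ and all parameters count 0. The dimension of an integral is that of
its integrand. The Chern-Simons term then has dimension 3 and the rest of
$\Sigma$ has dimension 4. Up to constant factors, the nonzero propagators
$\langle AA\rangle$, $\langle Ab\rangle$, $\langle c\bar c\rangle$ are
\begin{equation}
\frac{k^2\delta_{\mu\nu}-k_\mu k_\nu+2m\varepsilon_{\mu\nu\rho}k_\rho}
{k^2(k^2+4m^2)},\qquad\frac{k_\mu}{k^2},\qquad\frac1{k^2},\label{prop}
\end{equation}
so $\langle\phi\phi'\rangle$ has ultraviolet degree $[\phi]+[\phi']-4$. A
one-particle irreducible (1PI) graph with $I$ lines, $V$ vertices and
$L=I-V+1$ loops therefore has degree of divergence at most
\begin{equation}
d(\gamma)=3L-4I+4V-\sum_{\rm ext}[\Phi]=4-L-\sum_{\rm ext}[\Phi].\label{pc}
\end{equation}

The only results we import are the general renormalization theorem and the
quantum action principle~\cite{zimmermann,qap,ps}, which hold whether or not
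a model is finite or anomalous. We use them with the degrees (\ref{pc}). This
is the form used in~\cite{mpr,source}, where it is obtained by counting $g$
as an external field. It reads as follows.

Subtract the graphs at a mass scale $M$, respecting translations, rotations,
rigid invariance and ghost number. One may add to $\Sigma$ finite local
counterterms $\hbar^LC_L$ of dimension at most $4-L$. Adding $\hbar^LC_L$
changes $\Gamma$ by $\hbar^LC_L+O(\hbar^{L+1})$. An \emph{insertion of degree
$n$} is a renormalized insertion $\Delta\cdot\Gamma=\Delta+O(\hbar\Delta)$,
where $\Delta=\sum_L\hbar^L\Delta_L$ and $\Delta_L$ is a local polynomial of
dimension at most $n-L$, with coefficients that are power series in $h$. The
action principle states that
\begin{equation}
{\cal S}(\Gamma),\quad\bar{\cal G}^a\Gamma,\quad M\partial_M\Gamma,\quad
w(x)\Gamma,\quad w_\mu(x)\Gamma
\end{equation}
are insertions. The last has degree 5 and the others have degree 4. We use
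one consequence repeatedly: \emph{if an insertion of degree $n$ starts at
order $\hbar^L$, its leading term is local and has dimension at most $n-L$.}

Our counterterms will be invariant under rotations and rigid transformations,
and will depend only on $h,A,c,\hat A^*,c^*$. Rigid invariance of $\Gamma$ is
then manifest. So is local Lorentz invariance, since the dreibein enters only
through $h$. Rotations have a further consequence. A rotation-covariant
function of the undifferentiated matrix $h$ is fixed by the half-turns about
the three principal axes of $h$. Hence every such vector vanishes, and every
such tensor is diagonal in these axes:
\begin{equation}
t_\mu(h)=0,\qquad t^{\mu\nu}(h)=t^{\nu\mu}(h).\label{rot}
\end{equation}

For any such counterterms $\Gamma-\Sigma$ is reduced. Indeed, a vertex with
an external $b$ has only one other quantum leg, so it cannot belong to a 1PI
loop graph. An external $\bar c$ enters the graphs and their subtractions
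only through $\hat A^*$. It follows that
$\int d^3x\,\delta(\Gamma-\Sigma)/\delta c^a
=\bar{\cal G}^a\Gamma-\Delta^a_{\rm cl}$. As $\Delta^a_{\rm cl}$ is linear in
the quantum fields, this is an insertion of degree 4, and it is $O(\hbar)$.
Its leading term has ghost number $-1$ and dimension at most 3. It is
therefore of the form $\int d^3x\,t^{ab}_\mu(h)\hat A^{*\mu}_b$, which
vanishes by (\ref{rot}). This proves (\ref{linear}).

We turn to the one-loop term. By (\ref{prop}), a one-loop integrand $f(k)$ is
a polynomial divided by factors $(k+p)^2$ and $(k+p)^2+4m^2$. At
nonexceptional momenta its singularities lie at distinct points and are no
worse than $|k+p|^{-2}$, so $f$ is locally integrable. For large $|R|$ the
function $f(R\omega)$ has a Laurent expansion in $1/R$, uniformly in the unit
vector $\omega$. The substitution $\omega\to-\omega$ shows that
$R^2\int d\omega\,f(R\omega)$ is even in $R$. In particular it has no term
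$1/R$. Integrating over the radius, we find
\begin{equation}
\int_{|k|<R}d^3k\,f(k)={\cal I}(f)+\text{odd powers of }R,\label{fp}
\end{equation}
with no logarithm. This defines the finite part ${\cal I}(f)$. It is linear
and rotation invariant, it involves no scale, and it vanishes on polynomials.
It is also invariant under shifts of $k$. For large $R$ we have
\[
\frac d{d\tau}\int_{|k|<R}\!d^3k\,f(k+\tau a)
=R^2\!\int\! d\omega\,(a\cdot\omega)f(R\omega+\tau a),
\]
and the same substitution shows that the right side is odd in $R$. It has no
constant term, so ${\cal I}(f(\cdot+a))={\cal I}(f)$.

Let $Q=\frac12\eta H\eta$ be the part of $\Sigma(\phi+\eta)$ quadratic in
$\eta$, and let $H_0$ be the operator $H$ with all fields and $h$ set to zero.
We define
\begin{equation}
\Gamma_1=-\tfrac12\Str\log(H_0^{-1}H).\label{one}
\end{equation}
Here the logarithm is expanded in $H-H_0$, which gives the usual one-loop
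graphs, and the loop integral in each supertrace is taken to be
$(2\pi)^{-3}{\cal I}$. This prescription and the subtraction at scale $M$ both
remove from the cutoff integral a polynomial of degree at most $d(\gamma)$ in
the external momenta. They thus differ by a finite counterterm $C_1$ of the
allowed kind, which we adopt. Clearly
\begin{equation}
M\partial_M\Gamma_1=0.\label{oneM}
\end{equation}

The supertrace so defined is cyclic, because a cyclic permutation of factors
only shifts the loop momentum. It vanishes on differential operators, whose
integrands are polynomials. Now let ${\cal D}$ be an even variation of the
fields such that
\begin{equation}
{\cal D}Q+\int d^3x\,(X\eta)\fd Q\eta=0\label{cov}
\end{equation}
for some differential operator $X$, which may depend on the fields.
Equivalently, ${\cal D}H=-X^TH-HX$, with $X^T$ the graded transpose. Then
\begin{equation}
{\cal D}\Gamma_1=-\tfrac12\Str(H^{-1}{\cal D}H)=\tfrac12\Str(X^T+X)=0.
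\label{inv}
\end{equation}
In this computation a factor $H_0$ is cancelled against the adjacent
propagator before integrating, so every integrand is of the type considered
above.

For diffeomorphisms, (\ref{cov}) holds with $X={\cal L}_\xi$, because they act
linearly and leave $\Sigma$ invariant. For the BRS symmetry take
${\cal D}=\theta{\cal B}_\Sigma$, with $\theta$ an odd constant, and expand
\[
\theta\,s\phi\big|_{\phi+\eta}=\theta\,s\phi+X\eta+\theta\fd Q{\phi^*}.
\]
The term quadratic in $\eta$ has this form because $\Sigma$ contains the
antifields through $\phi^*s\phi$; it is absent for $b$ and $\bar c$. Evaluate
the classical identity $\int d^3x\,\theta\,s\phi\,\delta\Sigma/\delta\phi=0$
at $\phi+\eta$. Its part quadratic in $\eta$ is exactly (\ref{cov}). Thus
(\ref{inv}) applies to both symmetries, and
\begin{equation}
{\cal S}(\Gamma)=O(\hbar^2),\qquad w_\mu(x)\Gamma=O(\hbar^2).\label{oneW}
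\end{equation}

We can now establish the ST identity at all orders. Put
$\hat\Gamma=\Gamma|_{b=0}$. By (\ref{linear}) the terms of (\ref{ST})
containing $b$ cancel, and
\begin{gather*}
{\cal S}(\Gamma)=\int d^3x\sum_{\phi=A,c}\fd{\hat\Gamma}{\phi^*}
\fd{\hat\Gamma}\phi,\\
\int d^3x\,\fd{\hat\Gamma}{c^a}
=gf_{abc}\int d^3x\,(\hat A^{*\mu}_bA^c_\mu-c^*_bc^c).
\end{gather*}
Combining these equations, a constant shift of $c$ changes ${\cal S}(\Gamma)$
by a rigid variation of $\hat\Gamma$, which is zero. So ${\cal S}(\Gamma)$ is
reduced.

Let $\hbar^L\Delta$ be its leading term. By (\ref{oneW}), $L\ge2$. Since
$\Delta$ has dimension at most $4-L\le2$, it contains no antifield. Having
ghost number 1, it is linear in $c$. Its vertices are polynomials that vanish
at zero ghost momentum, so
\[
\Delta=\int d^3x\,\partial_\mu c^a\,J^\mu_a(A,h),
\]
with $J$ local and of dimension at most $3-L$. By averaging we may take $J$
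covariant under rotations and rigid transformations. A semisimple algebra has
no invariant vector, so every term of $J$ contains $A$. Hence $J=0$ if
$L\ge3$, and $J^\mu_a=t^{\mu\nu}_{ab}(h)A^b_\nu$ if $L=2$. The coefficient is
symmetric in $\mu,\nu$ by (\ref{rot}). It is symmetric in $a,b$ because an
invariant bilinear form is a combination of the Killing forms of the simple
factors. Therefore
\begin{equation}
C_2=\frac12\int d^3x\,t^{\mu\nu}_{ab}(h)A^a_\mu A^b_\nu\label{C2}
\end{equation}
satisfies ${\cal B}_\Sigma C_2=sC_2=-\Delta$. Adding $\hbar^2C_2$ removes the
two-loop breaking, and we have just seen that none can start at a higher
order. This proves (\ref{ST}). No further counterterm is added.

The remaining assertions all follow from one observation. \emph{Let $Y\neq0$
be a reduced insertion of ghost number 0 with ${\cal B}_\Gamma Y=0$. Then its
leading term $P$ is neither (a) a density of dimension at most 3, nor (b) an
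integral of dimension at most 2.}

Suppose it were. A ghost in $P$ would require an antifield. In case (b) there
is no room for one. In case (a) the ghost must be differentiated, and
$\hat A^*\partial c$ already has dimension 4. So $P$ depends only on $A$ and
$h$, and ${\cal B}_\Sigma P=0$ says that it is gauge invariant. It has no term
linear in $A$, again because there is no invariant vector. In case (a), every
monomial of $P(x)$ therefore contains an undifferentiated $A$, since two
differentiated ones have dimension at least 4. In case (b) the same is true
of the gauge covariant expression $\delta P/\delta A(x)$, which has dimension
at most 1. Now perform the gauge transformation generated by a compactly
supported $\lambda$ with $\lambda(x)=0$ and $\partial_\mu\lambda(x)=A_\mu(x)$.
It sets $A(x)$ to zero and leaves invariant and covariant quantities at $x$
unchanged. So these expressions vanish and $P=0$, a contradiction.

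We apply this first to $w_\mu(x)\Gamma$ and $M\partial_M\Gamma$. Acting on
(\ref{ST}) with $w_\mu$ and $M\partial_M$ shows that ${\cal B}_\Gamma$
annihilates both. They are reduced, because the two operators annihilate
$\Sigma$ and preserve reduced functionals. (For $w_\mu$, note that $\hat A^*$
is a vector density and that ${\cal L}_\xi$ annihilates a constant $c$.) Both
are $O(\hbar^2)$, by (\ref{oneW}) and (\ref{oneM}). The first has degree 5 and
falls under (a). The second is integrated, has degree 4 and falls under (b).
We obtain the diffeomorphism identity (\ref{diff}) and
\begin{equation}
M\partial_M\Gamma=0.\label{RG}
\end{equation}
This is the renormalization group equation with $\beta_g=\beta_m=0$ and with
no anomalous dimensions.

No logarithm has been hidden in the definition of $m$, $g$ or the fields. The
divergent terms dropped in (\ref{fp}) are positive powers of $R$. Their
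coefficients have degree at most $d(\gamma)-1$ in the external momenta, so
they have dimension at most 2. By (\ref{pc}) the same bound holds for the
subtractions at $L\ge2$. Every term of $\Sigma$ has dimension 3 or 4, so none
of them receives a divergent counterterm.

We come to the trace identity. By the action principle, $w\Gamma$ is an
insertion of degree 4 with classical limit $\Lambda$, so admissible extensions
exist. Let $\Lambda\cdot\Gamma$ be any one of them. The possible trace anomaly
$w\Gamma-\Lambda\cdot\Gamma$ is reduced and is annihilated by
${\cal B}_\Gamma$. It has degree 4 and is $O(\hbar)$. By (a) it vanishes,
which is (\ref{trace}).

Lastly, ordinary dimensional analysis gives
\begin{equation}
\big({\cal W}+m\partial_m+\tfrac12g\partial_g+M\partial_M\big)\Gamma=0,
\label{dim}
\end{equation}
where ${\cal W}$ varies $\Phi$ by $(x\cdot\partial+[\Phi]-\frac12)\Phi$ and
the dreibein by $x\cdot\partial\,e^m_\mu$. The Lie derivative along
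$\xi^\mu=x^\mu$ is $x\cdot\partial+n_\Phi$, with $n_\Phi$ as in
Table~\ref{tab} and $n=1$ for the dreibein. The table shows that
$[\Phi]-\frac12=n_\Phi+d_W(\Phi)$. Hence
${\cal W}=\int d^3x\,(x^\mu w_\mu-w)$. Substituting (\ref{diff}), (\ref{RG})
and (\ref{trace}) into (\ref{dim}) yields (\ref{CS}) and completes the proof.

In conclusion, the finiteness of YMCS theory in curved space comes from two
elementary facts. At one loop, the reflection $k\to-k$ in an odd number of
dimensions removes the logarithm, which could renormalize the topological
mass, and the finite surface terms, which could break a symmetry. At higher
orders power counting leaves only the mass term (\ref{C2}), and the ST
identity fixes its coefficient.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 & $A_\mu$ & $b$ & $c$ & $\bar c$ & $A^{*\mu}$ & $c^*$\\
\hline\hline
$[\Phi]$ & $1$ & $2$ & $0$ & $2$ & $3$ & $4$\\ \hline
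ghost number & $0$ & $0$ & $1$ & $-1$ & $-1$ & $-2$\\ \hline
$d_W$ & $-1/2$ & $3/2$ & $-1/2$ & $3/2$ & $1/2$ & $1/2$\\ \hline
$n_\Phi$ & $1$ & $0$ & $0$ & $0$ & $2$ & $3$\\ \hline
\end{tabular}
\end{center}
\caption{Gradings of the fields. Here $[\Phi]$ is the mass dimension of
$g\Phi$, $d_W$ is the Weyl dimension, and $n_\Phi$ is the weight of $\Phi$ as
a tensor or density under a dilatation of the coordinates.}
\label{tab}
\end{table}

\end{document}
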